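\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{A Lieb--Robinson bound for dipolar spin systems\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum spins on an arbitrary finite subset of $\Z^3$ coupled by the dipole--dipole interaction, and more generally spins in $\Z^d$ coupled by a regular kernel of size $r^{-d}$ with vanishing spherical means. Such interactions are not summable, and the usual proofs of the Lieb--Robinson bound fail for them. We prove that the commutator of two one-site observables at distance $r$ and time separation $t$ is bounded in operator norm by $C|t|\exp(Ct^2)\,r^{-b}$, for every $b<d$, for all $t$ and uniformly in the volume. A signal therefore needs a time at least $c(\log r)^{1/2}$ to cover the distance $r$. When arbitrarily strong one-site controls are allowed, we obtain a weaker bound which still rules out signalling over arbitrary distances in bounded time. As applications we prove the decay of correlations in evolved product states and in gapped ground states.
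\end{abstract}

\noindent AMS Classification: Primary 82C10. Secondary 81R30, 42B20.

\noindent Key words: Lieb--Robinson bound, dipolar interaction, coherent states.

\section{Introduction}

A local perturbation of a quantum spin system is expected to need a long time before it is felt far away. For short range interactions this was proved by Lieb and Robinson \cite{LR}, in the form of an estimate on commutators which is independent of the state and of the volume. Hastings and Koma \cite{HK} extended the estimate to pair interactions decaying as $r^{-p}$ in dimension $d$, with $p>d$. In that range the light cone is now known up to subleading corrections \cite{CL,KS,T1,T2}; see \cite{CLY} for a review. For $p<d$ locality breaks down in general \cite{EWMK,El}.

The borderline case $p=d$ contains the dipolar interaction in three dimensions, which governs nuclear spins in solids as well as lattices of polar molecules, magnetic atoms and Rydberg atoms. The sum of the norms of the terms acting on one spin then diverges logarithmically with the volume. To our knowledge the best result in operator norm is that of Guo et al.\ \cite{Guo}, whose lower bound on the signalling time at $p=d$ does not grow with the distance. In the other direction, Eldredge et al.\ \cite{El} transfer a state over a distance $r$ in time $O(\log r)$ by means of dipolar couplings and one-site controls, and leave open whether one can do better. It has thus remained undecided whether a dipolar crystal can carry a signal over arbitrary distances in bounded time. For the normalized Hilbert--Schmidt norm, Shou et al.\ \cite{Shou} have recently obtained the lower bound $c\log r/\log\log r$ at $p=d$. That norm is an infinite temperature average and does not control individual states.

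In this paper we answer the question in the negative, by proving a Lieb--Robinson bound for dipolar systems which holds for all times. Let $\Lambda\subset\Z^d$ be any finite set and let $\HH=\bigotimes_{x\in\Lambda}\mathbb C^q$. Let $n=q^2-1$ and let $S=(S^1,\dots,S^n)$ be traceless Hermitian $q\times q$ matrices with $\tr\,S^\alpha S^\beta=\delta_{\alpha\beta}$. We write $S_x$ for their copy at $x\in\Lambda$, and we set $S_x=0$ for $x\notin\Lambda$. The Hamiltonian is
\[
H(t)=\sum_{x\in\Lambda}F_x(t)\cdot S_x+\frac12\sum_{x\ne y}S_x\cdot\big(J(t,x-y)+I_{xy}(t)\big)S_y ,
\tag{1.1}
\]
where $J(t,x)=\sum_{j=1}^N K^j(x)J_j(t)$. We make the following assumptions.

\head{(H1)} The kernel $K=(K^1,\dots,K^N)\in\mathcal C^1(\R^d\setminus\{0\},\R^N)$ has mean zero on every sphere centered at the origin, and $|K(x)|\le|x|^{-d}$, $|\nabla K(x)|\le|x|^{-d-1}$.

\head{(H2)} The vectors $F_x\in\R^n$ and the real $n\times n$ matrices $J_j$, $I_{xy}$ are piecewise continuous in $t$, and
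\[
|J_j|\le1,\qquad |I_{xy}|\le|x-y|^{-d-1},\qquad J(t,-x)=J(t,x)^T,\qquad I_{yx}=I_{xy}^T .
\]

\head{(H3)} $|F_x(t)-F_y(t)|\le1$ for all $x,y\in\Lambda$ and all $t$.

\medskip
The normalization amounts to a choice of the unit of time. The dipolar interaction, complete or secular and for any value of the spin, is obtained with $d=3$ and with the $K^j$ proportional to the entries of the matrix $|x|^{-3}(1-3|x|^{-2}x\otimes x)$. The term $I$ allows for exchange interactions. Since $\Lambda$ is arbitrary, diluted samples of any shape are included. Assumption (H3) puts no restriction on a uniform field.

Let $U(t)$ solve $i\partial_tU=H(t)U$ with $U(0)=1$, and let $A(t)=U(t)^*AU(t)$. We shall prove that if $A$ and $B$ act at two sites at distance $r\ge1$, then
\[
\|[A(t),B]\|\le C\,|t|\,e^{Ct^2}\,r^{-b}\,\|A\|\,\|B\|
\tag{1.2}
\]
for every $b<d$, with $C$ independent of $\Lambda$. The example of two dipoles shows that $b$ cannot exceed $d$. It follows from (1.2) that signalling takes a time at least $c(\log r)^{1/2}$. Without (H3), that is with one-site controls of unlimited strength, we obtain the lower bound $c\log\log r$. We do not determine the exact order of the signalling time, and we make no claim about interactions of size $r^{-d}$ without cancellations.

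We now explain the method informally. Each spin precesses in the field $\Phi(x)=\sum_yJ(x-y)S_y$ of the others. If $\delta$ denotes the commutator with $B$, and if we omit $F$ and $I$, then
\[
\partial_t\,\delta S_x=\Phi(x)\times\delta S_x+(J*\delta S)_x\times S_x .
\tag{1.3}
\]
For classical spins the first term would be a rotation and the second one would be bounded in $\ell^2$ by (H1), much as in Yudovich's uniqueness theorem for the Euler equation \cite{Yu}. For quantum spins one coefficient stands on the left of the unknown and the other on its right. The operator norm tolerates both multiplications, but singular integrals are not bounded on sequences of operators measured in that norm.

We therefore split the field into dyadic pieces $M_k$ of range $2^k$, $k\le L$, and we treat the $\delta M_k$ as additional unknowns. Up to a rotation, their equations have the form
\[
\partial_t\,\delta M_k=\Big(\sum_{l>k}\delta M_l\Big)\times M_k+O(\delta S).
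\tag{1.4}
\]
Because this system is triangular in the $\delta M_k$, its growth rate is $O(L/\log L)$, whereas the usual argument gives $O(L)$. Any rate $o(L)$ is beaten by the smallness $2^{-bL}$ of the contribution of the remaining scales, and this suffices for the result without (H3).

To go further we use the fact that the fields $M_k$ are almost classical, although the spins are not. In any classical configuration the corresponding quantities $m_k$ satisfy $\sum_k|m_k(x)|^2=O(1)$ at most sites $x$, so that $\sum_{k\le L}|m_k(x)|=O(L^{1/2})$. We encode this fact in a family of weights on the classical phase space, we quantize them by coherent states, and we estimate $\delta S$ and $\delta M_k$ relative to the resulting quadratic forms. This gives the rate $O(L^{1/2})$ and hence (1.2).

The quantization is that of Berezin \cite{Be}, Lieb \cite{Li} and Simon \cite{Si}. The use of coherent states to compare a quantum evolution with a classical one goes back to Hepp \cite{He}. The removal of norm preserving terms from the commutator equations is the standard device of the Lieb--Robinson theory \cite{HK,NOS}. Decompositions of the interaction into length scales were used for $p>d$ in \cite{CL,KS,T1}.

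The plan is the following. In Section 2 we decompose the field and derive the consequences of (H1). In Section 3 we construct the weights and quantize them. In Section 4 we estimate the commutators; the main result is Proposition 4.3. In Section 5 we apply it to correlations.

We end this introduction with some notation. The constants $C,c>0$ depend only on $d,q,N$ and on the decay exponents $a,b$ under consideration. We set $\jb x=1+|x|$ and
\[
Q_k(y)=\{z\in\Z^d:|z-y|<2^k\},
\]
so that $Q_0(y)=\{y\}$. A finite family $X=(X^1,\dots,X^m)$ of operators is regarded as an operator from $\HH$ to $\HH^m$, and $\|X\Psi\|$ and $\|X\|$ are understood accordingly. We shall often use the elementary inequality
\[
2^{-kd}\sum_{z\in Q_{k+1}(y)}\jb z^{-a}\le C(2^k+|y|)^{-a},\qquad 0<a<d,\quad k\ge0 .
\tag{1.5}
\]

\section{The quantum system}

In this section we write the equations of motion scale by scale, and we collect the estimates which express the cancellations of $K$.

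The real constants $c_{\alpha\beta\gamma}=i\,\tr([S^\beta,S^\alpha]S^\gamma)$ are totally antisymmetric. We define
\[
(u\times v)^\alpha=\sum_{\beta,\gamma}c_{\alpha\beta\gamma}\,u^\beta v^\gamma ,
\]
with the factors in that order. Then $i[u\cdot S,S]=u\times S$ for $u\in\R^n$. If the components of $u$ commute with those of $v$, then $u\times v=-v\times u$. If the components of $u$ are self-adjoint operators, then $\Psi\mapsto u\times\Psi$ is anti-self-adjoint on $\HH^n$.

Fix a smooth radial function $\chi$ with $\chi(x)=1$ for $|x|\le1/2$ and $\chi(x)=0$ for $|x|\ge1$. For $k\ge1$ let
\[
K_k(x)=K(x)\big(\chi(2^{-k}x)-\chi(2^{1-k}x)\big).
\]
This function vanishes unless $2^{k-2}<|x|<2^k$, it has integral zero, and $\sum_kK_k=K$ on $\Z^d\setminus\{0\}$. Moreover
\[
|K_k|\le C2^{-kd},\qquad|\nabla K_k|\le C2^{-k(d+1)},\qquad\sum_k|K_k(x)|\le C\jb x^{-d}.
\tag{2.1}
\]
We introduce the fields
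\[
M_k(y)=\sum_zK_k(y-z)\otimes S_z,\qquad\Phi_k(y)=\sum_jJ_jM_k^j(y),\qquad\Phi'(y)=\sum_{z\ne y}I_{yz}S_z .
\tag{2.2}
\]
Thus $M_k$ has components $M_k^{j\alpha}$, and $\times$ acts on the index $\alpha$. The subscripts $\le k$ and $>k$ denote sums over the corresponding scales, with $\Phi_{\le0}=0$, and we write $\Phi=\Phi_{>0}$. All these sums are finite. For $y\in\Lambda$ we have
\[
i[H,S_y]=\big(F_y+\Phi(y)+\Phi'(y)\big)\times S_y .
\tag{2.3}
\]
Summing against $K_k$, we obtain
\[
i[H,M_k(y)]=\big(F_y+\Phi_{>k}(y)\big)\times M_k(y)+\sum_{z\in\Lambda}K_k(y-z)\otimes\Big(\big(\Phi_{\le k}(z)+R_k(y,z)\big)\times S_z\Big),
\tag{2.4}
\]
where
\[
R_k(y,z)=F_z-F_y+\Phi'(z)+\Phi_{>k}(z)-\Phi_{>k}(y).
\tag{2.5}
\]
By (2.1), $\|M_l(z)-M_l(y)\|\le C2^{-l}|z-y|$. Hence, under (H3),
\[
\|R_k(y,z)\|\le C\qquad\mbox{for }z\in Q_k(y)\cap\Lambda .
\tag{2.6}
\]

The next two lemmas are standard harmonic analysis. Convolutions are taken on $\Z^d$.

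\head{Lemma 2.1.} {\it Let $f$ be a square summable function on $\Z^d$ with values in a Hilbert space. Then for all $k\ge1$}
\[
\|K_{\le k}*f\|_2^2+\sum_{l\ge1}\|K_l*f\|_2^2\le C\|f\|_2^2 .
\tag{2.7}
\]

\head{Proof.} Let $\widehat K_l(\zeta)=\sum_xK_l(x)e^{-i\zeta\cdot x}$ for $\zeta\in[-\pi,\pi]^d$. Comparing the sum of $K_l$ with its integral, we find $|\widehat K_l(0)|\le C2^{-l}$, and therefore $|\widehat K_l(\zeta)|\le C(2^{-l}+2^l|\zeta|)$. A summation by parts gives $|\widehat K_l(\zeta)|\le C(2^l|\zeta|)^{-1}$. Thus $\sum_l|\widehat K_l(\zeta)|\le C$, and (2.7) follows from the Plancherel theorem. \qed

\head{Lemma 2.2.} {\it Let $0<a<d$. There exists $\eta>0$ with the following property. Let $v(z)=\jb z^{-a}+\varepsilon$ with $\varepsilon\ge0$, and let $f:\Z^d\to\R$ and $\xi:\Z^d\to\R^n$ be bounded by $q+1$. Then for all $y\in\Z^d$ and $k\ge1$
\[
2^{-kd}\sum_{z\in Q_{k+1}(y)}v(z)\big(1+|K_{\le k}*f(z)|^2\big)\exp\Big(\eta\sum_{l\le k}|K_l*\xi(z)|^2\Big)\le Cv(y),
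\tag{2.8}
\]
with $C$ independent of $\varepsilon$. The same estimate holds with $v=1$, and also with $K_{\le k}(x)$ replaced by $K_{\le k}(-x)$.}

\head{Proof.} We use the John--Nirenberg inequality \cite{JN} in its dyadic form. If a real function $g$ has mean oscillation at most $1$ on every dyadic subcube of a cube $Q$, and if $g_Q$ is its mean on $Q$, then the mean of $\exp(c|g-g_Q|)$ on $Q$ is at most $C$. Here $c$ and $C$ depend only on $d$.

Let $g_l$ be either a fixed component of $K_l*f$ or the function $|K_l*\xi|^2$, and let $g=\sum_{l\le k}g_l$. Consider a lattice cube $Q$ of side $2^i$, $0\le i\le k$. On $Q$ the sum $\sum_{l\le i}g_l$ involves only $C2^{id}$ values of $f$ or $\xi$. By Lemma 2.1 the mean of its modulus on $Q$ is therefore at most $C$. On the other hand $|g_l(z)-g_l(z')|\le C2^{-l}|z-z'|$ by (2.1), so that $\sum_{i<l\le k}g_l$ varies by at most $C$ on $Q$.

Hence $g$ has mean oscillation at most $C$ on all these cubes, and mean at most $C$ in modulus on the cubes of side $2^k$. Covering $Q_{k+1}(y)$ by boundedly many cubes of side $2^k$, we get
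\[
2^{-kd}\sum_{z\in Q_{k+1}(y)}\exp(c|g(z)|)\le C .
\tag{2.9}
\]
Choose $\rho>1$ with $\rho a<d$, and let $\rho'$ be the conjugate exponent. By (1.5) the normalized $\ell^\rho$ norm of $v$ on $Q_{k+1}(y)$ is at most $Cv(y)$. By (2.9) the other two factors in (2.8) have bounded normalized $\ell^{2\rho'}$ norms, provided $2\rho'\eta\le c$. The H\"older inequality yields (2.8). The same argument applies to $v=1$, and to the reflected kernel, which also satisfies (H1). \qed

\section{The classical weights}

In this section we construct the norms in which the commutators will be estimated. We fix $a\in(0,d)$, the corresponding $\eta$ of Lemma 2.2 and an integer $L\ge1$, and we set
\[
\mu=L^{1/2}.
\]
No constant will depend on $L$.

A classical configuration is a family $\xi=(\xi_z)$ of vectors of $\R^n$ with $|\xi_z|\le q+1$, and $\xi_z=0$ for $z\notin\Lambda$. We denote by $m_k$, $\varphi_k$, $\varphi$, $\varphi'$ the functions obtained from $M_k$, $\Phi_k$, $\Phi$, $\Phi'$ upon replacing $S$ by $\xi$. By (2.1) there is a constant $c_1$ such that $|m_k(y)|\le c_1$. The classical evolution is generated by
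\[
\mathcal L=\sum_{z\in\Lambda}\Big(\big(F_z+\varphi(z)+\varphi'(z)\big)\times\xi_z\Big)\cdot\nabla_z ,
\]
where $\nabla_z$ is the gradient in $\xi_z$. For $y\in\Z^d$, $\tau\in[0,\infty)^L$ and $0\le k\le L$ we define
\[
W_k(y,\tau)=\exp\sum_{k<l\le L}\Big(\eta\,\big(|m_l(y)|-\tau_l\big)_+^2+\mu^{-1}\tau_l\Big).
\tag{3.1}
\]
These are $\mathcal C^1$ functions of $(\xi,\tau)$, and $1=W_L\le\dots\le W_0$. The thresholds $\tau_l$ serve to absorb the variation of the $m_l$ in time.

\head{Lemma 3.1.} {\it Let $W=W_k(y,\tau)$ and $\kappa_z=\jb{z-y}^{-d}$.

1) We have $|\nabla_zW|\le C\kappa_zW$. A change of the single spin $\xi_{z'}$ multiplies $W$ by a factor between $C^{-1}$ and $C$, and it changes $\nabla_zW$ by at most $C\kappa_z\kappa_{z'}W$.

2) Assume (H3) and let $y\in\Lambda$. There is a constant $c_0$ such that}
\[
\mathcal LW-c_0\sum_l\partial W/\partial\tau_l\ge-c_0\,\mu\,W .
\tag{3.2}
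\]

\head{Proof.} 1) The function $m\mapsto(|m|-\tau_l)_+^2$ is the squared distance to a ball. Its gradient is bounded by $2|m|$ and is $2$-Lipschitz. Hence
\[
|\nabla_z\log W|\le C\sum_l|K_l(y-z)|\le C\kappa_z .
\]
Likewise a change of $\xi_{z'}$ changes $\nabla_z\log W$ by at most
\[
C\sum_l|K_l(y-z)|\,|K_l(y-z')|\le C\kappa_z\kappa_{z'} ,
\]
and it changes $\log W$ by at most $C\kappa_{z'}$. This proves part 1.

2) The identity (2.4) and the bound (2.6) hold for the classical variables, with $\mathcal L$ in place of $i[H,\cdot\,]$. The first term on the right of (2.4) is then orthogonal to $m_k(y)$. The second one is bounded by $C$, by (2.6) and by Lemma 2.2 with $v=1$. Therefore $\big|\mathcal L|m_l(y)|\big|\le c_0$ wherever $m_l(y)\ne0$. The left hand side of (3.2) equals
\[
W\sum_{k<l\le L}\Big(2\eta\,\big(|m_l|-\tau_l\big)_+\big(\mathcal L|m_l|+c_0\big)-c_0\mu^{-1}\Big),
\]
which is at least $-c_0L\mu^{-1}W=-c_0\mu W$. \qed

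We next quantize the weights. Let $\Pi$ be the set of orthogonal projections of rank one in $\mathbb C^q$, with its unitarily invariant probability measure $dP$. Let $\xi(P)=(q+1)\,\tr(PS)$, so that $|\xi(P)|\le q+1$. The operator $q(q+1)\int P\otimes P\,dP$ is the sum of the identity and of the exchange of the two factors. Consequently
\[
q\int P\,dP=1,\qquad q\int\xi(P)\,P\,dP=S .
\tag{3.3}
\]
We define an isometry $V:\HH\to L^2(\Pi^\Lambda,\HH)$ by
\[
(V\Psi)\big((P_z)\big)=q^{|\Lambda|/2}\Big(\bigotimes_zP_z\Big)\Psi .
\]
A function $f$ of the configuration acts on $L^2(\Pi^\Lambda,\HH)$ by multiplication, with $\xi_z=\xi(P_z)$. We set
\[
\Op(f)=V^*fV,\qquad\|\Psi\|_f=\|f^{1/2}V\Psi\|\quad\mbox{for }f\ge0 .
\]
If $f$ does not depend on $\xi_z$, then (3.3) gives
\[
\Op(f\xi_z^\alpha)=\Op(f)\,S_z^\alpha=S_z^\alpha\,\Op(f).
\tag{3.4}
\]
For $f$ of class $\mathcal C^1$ and $u\in\R^n$, the invariance of $dP$ gives
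\[
i[u\cdot S_z,\Op(f)]=\Op\big((u\times\xi_z)\cdot\nabla_zf\big).
\tag{3.5}
\]
The following lemma shows that the classical rules of computation apply to the weights, with errors controlled by the weights themselves.

\head{Lemma 3.2.} {\it Let $W=W_k(y,\tau)$ and let $\theta:\Lambda\to\R$. Write $S^\alpha(\theta)=\sum\theta_zS_z^\alpha$ and $\xi^\alpha(\theta)=\sum\theta_z\xi_z^\alpha$. Then for all $\Psi\in\HH$}
\[
\|S_z^\alpha\Psi\|_W\le C\|\Psi\|_W ,
\tag{3.6}
\]
\[
\|S^\alpha(\theta)\Psi\|_W\le\|\Psi\|_{\xi^\alpha(\theta)^2W}+C\|\theta\|_2\,\|\Psi\|_W ,
\tag{3.7}
\]
\[
\big|\big\langle\Psi,\big(i[H,\Op(W)]-\Op(\mathcal LW)\big)\Psi\big\rangle\big|\le C\|\Psi\|_W^2 .
\tag{3.8}
\]

\head{Proof.} We write $f^z$ for the function obtained from $f$ by setting $\xi_z=0$. By Lemma 3.1, $C^{-1}W\le W^z\le CW$. Since $\Op(W^z)$ commutes with $S_z^\alpha$, this proves (3.6).

Let $e_z^\alpha=VS_z^\alpha-\xi_z^\alpha V$. From (3.6) we get
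\[
\|W^{1/2}e_z^\alpha\Psi\|\le C\|\Psi\|_W .
\tag{3.9}
\]
By (3.4), $V^*fe_z^\alpha=0$ when $f$ does not depend on $\xi_z$. It follows that for $z\ne z'$ the operator $(e_z^\alpha)^*fe_{z'}^\alpha$ vanishes when $f$ is independent of either $\xi_z$ or $\xi_{z'}$. In $(e_z^\alpha)^*We_{z'}^\alpha$ we may therefore replace $W$ by
\[
W-W^z-W^{z'}+(W^z)^{z'},
\]
which is at most $C\kappa_z\kappa_{z'}W$ in modulus by Lemma 3.1. Using (3.9) and $\|\kappa\|_2\le C$, we obtain
\[
\Big\|W^{1/2}\sum_z\theta_ze_z^\alpha\Psi\Big\|^2\le C\Big(\|\theta\|_2^2+\Big(\sum_z|\theta_z|\kappa_z\Big)^2\Big)\|\Psi\|_W^2\le C\|\theta\|_2^2\,\|\Psi\|_W^2 .
\]
Since $VS^\alpha(\theta)=\xi^\alpha(\theta)V+\sum\theta_ze_z^\alpha$, this proves (3.7).

We turn to (3.8). Write (3.5) as $i[S_z^\alpha,\Op(f)]=\Op(X_z^\alpha f)$. The one-site terms of $H$ produce no error. For $z\ne z'$,
\[
i[S_z^\alpha S_{z'}^\beta,\Op(W)]=\Op(X_z^\alpha W)\,S_{z'}^\beta+S_z^\alpha\,\Op(X_{z'}^\beta W).
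\]
With $g=X_z^\alpha W$ we have
\[
\Op(g)S_{z'}^\beta-\Op(g\,\xi_{z'}^\beta)=V^*(g-g^{z'})\,e_{z'}^\beta ,\qquad|g-g^{z'}|\le C\kappa_z\kappa_{z'}W .
\]
By (3.9) the expectation of this operator in $\Psi$ is at most $C\kappa_z\kappa_{z'}\|\Psi\|_W^2$ in modulus. The second term is treated by taking adjoints. By the symmetry of the couplings, the main terms add up to $\Op(\mathcal LW)$. Finally
\[
\sum_{z\ne z'}|z-z'|^{-d}\kappa_z\kappa_{z'}\le C
\]
by the Young inequality, because $\jb\cdot^{-d}\in\ell^{3/2}$. This proves (3.8). \qed

From now on we abbreviate
\[
\|\Psi\|_{k,y,\tau}=\|\Psi\|_{W_k(y,\tau)} .
\]
These norms decrease with $k$ and are not smaller than $\|\Psi\|$. We denote by $\tau^{(k)}$ the sequence obtained from $\tau$ by replacing $\tau_1,\dots,\tau_k$ by $0$. For a number $s$ we denote by $\tau+s$ the sequence $(\tau_l+s)$. We set $\Psi_t=U(t)\Psi$.

\head{Proposition 3.1.} {\it Let $y\in\Lambda$, $\tau\in[0,\infty)^L$ and $\Psi\in\HH$.

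1) Assume (H3). For $0\le k\le L$ and $s\le t$,
\[
\|\Psi_s\|_{k,y,\tau+c_0(t-s)}\le e^{C\mu(t-s)}\,\|\Psi_t\|_{k,y,\tau}.
\tag{3.10}
\]

2) For $0\le k\le L$ and all $j,\alpha$,
\[
\sum_{k<l\le L}\|M_l^{j\alpha}(y)\Psi\|_{l,y,\tau}\le C\mu\,\|\Psi\|_{k,y,\tau}.
\tag{3.11}
\]

3) Let $1\le k\le L$ and let $v$ be as in Lemma 2.2. Let either $\Theta(z)=1$ or
\[
\Theta(z)=\sum_{z'}K^j_{\le k}\big(\pm(z-z')\big)f(z')\,S_{z'}^\alpha ,
\]
where $f$ is real and $|f|\le1$. Then}
\[
2^{-kd}\sum_{z\in Q_{k+1}(y)}v(z)\,\|\Theta(z)\Psi\|^2\le Cv(y)\,\|\Psi\|^2 ,
\tag{3.12}
\]
\[
2^{-kd}\sum_{z\in Q_{k+1}(y)}v(z)\,\|\Theta(z)\Psi\|_{0,z,\tau^{(k)}}^2\le Cv(y)\,\|\Psi\|_{k,y,\tau}^2 .
\tag{3.13}
\]

\head{Proof.} 1) Let $u(s)$ be the square of the left hand side of (3.10). By (3.8), (3.2) and the positivity of $\Op$, we have $u'(s)\ge-(c_0\mu+C)u(s)$. We integrate from $s$ to $t$.

2) We omit the arguments $y,\tau$ and we set $\rho_l=(|m_l|-\tau_l)_+$. Since $|m_l|\le\tau_l+\rho_l$, the estimate (3.7) gives
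\[
\|M_l^{j\alpha}\Psi\|_{W_l}\le\tau_l\|\Psi\|_{W_l}+\|\Psi\|_{\rho_l^2W_l}+C2^{-ld/2}\|\Psi\|_{W_l}.
\]
The last terms add up to at most $C\|\Psi\|_{W_k}$. For the first ones, let $s_l=\sum_{k<i\le l}\tau_i$. Then $W_l\le e^{-s_l/\mu}W_k$, and
\[
\sum_{l>k}\tau_l\,e^{-s_l/2\mu}\le\int_0^\infty e^{-s/2\mu}\,ds=2\mu .
\]
For the middle terms we use $\eta\rho_l^2W_l\le W_{l-1}-W_l$ and the Schwarz inequality:
\[
\sum_{l>k}\|\Psi\|_{\rho_l^2W_l}\le L^{1/2}\Big(\sum_{l>k}\|\Psi\|^2_{\rho_l^2W_l}\Big)^{1/2}\le\mu\,\eta^{-1/2}\|\Psi\|_{W_k}.
\]

3) Let $\vartheta(z)$ be the function obtained from $\Theta(z)$ upon replacing $S$ by $\xi$. In the nontrivial case the coefficients of $\Theta(z)$ are bounded in $\ell^2$ by (2.1). Hence (3.7) gives, for any of the weights $W$,
\[
\|\Theta(z)\Psi\|_W^2\le C\big\langle\Psi,\Op\big((1+\vartheta(z)^2)W\big)\Psi\big\rangle .
\]
Taking $W=W_L=1$ and applying (2.8) in each configuration, we obtain (3.12). For $z\in Q_{k+1}(y)$ and $l>k$ we have $|m_l(z)-m_l(y)|\le C2^{k-l}$. Therefore $W_k(z,\tau)\le CW_k(y,\tau)$, and
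\[
W_0(z,\tau^{(k)})\le C\exp\Big(\eta\sum_{l\le k}|m_l(z)|^2\Big)\,W_k(y,\tau).
\]
Applying (2.8) again in each configuration, we obtain (3.13). \qed

\section{The Lieb--Robinson bound}

In this section we prove (1.2) and its counterpart without (H3). Until the last step we assume that $0\in\Lambda$, that $B$ acts at the origin and that $\|B\|\le1$. We set
\[
\delta_tX=[U(t)BU(t)^*,X],
\]
so that $\|\delta_tX\|=\|[B,X(t)]\|$. We omit the subscript $t$ in estimates at fixed time. The map $\delta$ is a derivation, and for time independent $X$
\[
\partial_t\big((\delta_tX)\Psi_t\big)=-iH(\delta_tX)\Psi_t+\delta_t\big(i[H,X]\big)\Psi_t .
\]
Suppose that $X$ is a family of $m$ operators and that $\delta(i[H,X])=Z\,\delta X+Y$, where $Z$ is anti-self-adjoint on $\HH^m$. Then for $t\ge0$
\[
\|(\delta_tX)\Psi_t\|\le\|(\delta_0X)\Psi\|+\int_0^t\|Y(s)\Psi_s\|\,ds .
\tag{4.1}
\]
Below, $\delta X\,\Psi$ always means $(\delta X)\Psi$.

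We fix $T>0$ and $0<b<a<d$, and we define
\[
\Gamma=\sup_{0\le t\le T}\ \max_{z\in\Lambda}\ \jb z^{b}\,\|\delta_tS_z\|,\qquad w(z)=\jb z^{-a}+2^{-bL}\,\Gamma .
\tag{4.2}
\]
The number $\Gamma$ is finite because $\Lambda$ is finite, and our aim is to bound it independently of $\Lambda$. The function $w$ is of the form allowed in Lemma 2.2. We also introduce the averages
\[
D_k(y,\Psi)=2^{-kd}\sum_{z\in Q_{k+1}(y)}\|\delta S_z\Psi\| .
\]
From (2.1) and (H2) we get
\[
\|\delta\Phi_k(y)\Psi\|\le C\|\delta M_k(y)\Psi\|\le CD_k(y,\Psi),\qquad\|\delta\Phi'(y)\Psi\|\le C\sum_{k\ge1}2^{-k}D_k(y,\Psi),
\tag{4.3}
\]
and, for $z\in Q_k(y)$,
\[
\big\|\delta\big(\Phi_{>k}(z)-\Phi_{>k}(y)\big)\Psi\big\|\le C\sum_{l>k}2^{k-l}D_l(y,\Psi).
\tag{4.4}
\]
The scales beyond $L$ are controlled by the constant term of $w$. Indeed (1.5) gives, for $0\le t\le T$,
\[
\sum_{k>L}D_k(y,\Psi)\le C2^{-bL}\,\Gamma\,\|\Psi\|\le Cw(y)\,\|\Psi\| .
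\tag{4.5}
\]

We first treat arbitrary one-site fields. Only the triangular structure of the equations is needed here.

\head{Proposition 4.1.} {\it Assume (H1) and (H2), and let $a<d/2$. Then for all $L\ge2$, $y\in\Lambda$ and $0\le t\le T$}
\[
\|\delta_tS_y\|\le C\exp\big(C(1+t)L/\log L\big)\,w(y).
\tag{4.6}
\]

\head{Proof.} For $0\le k\le L$ we consider the family $X=X_{k,y}=(2^{-kd/2}S_z)_{z\in Q_k(y)\cap\Lambda}$, and we set
\[
g_k(t)=\max_{y\in\Lambda}\ w(y)^{-1}\|\delta_tX_{k,y}\| .
\]
In particular $\|\delta S_z\|\le g_0w(z)$. In (2.3) we write $\Phi_{\le k}(z)\times S_z=-S_z\times\Phi_{\le k}(z)$ before applying $\delta$. This gives
\[
\delta\big(i[H,S_z]\big)=\big(F_z+\Phi'(z)+\Phi_{>k}(z)\big)\times\delta S_z+Y_z^1+Y_z^2+Y_z^3 ,
\]
where
\[
Y_z^1=\delta\big(\Phi'(z)+\Phi_{>k}(z)\big)\times S_z,\qquad Y_z^2=-\delta S_z\times\Phi_{\le k}(z),\qquad Y_z^3=-S_z\times\delta\Phi_{\le k}(z).
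\]
The first term is of the form $Z\,\delta X$ required in (4.1). Since $2a<d$, the function $w^2$ is comparable to a function $v$ as in Lemma 2.2, with exponent $2a$. Thus (3.12) holds with $v=w^2$.

The Schwarz inequality gives $\|\delta M_l(z)\|\le Cg_lw(z)$ for $l\le L$. Together with (4.3), (4.5) and (1.5), this yields
\[
\|Y_z^1\|\le C\Big(1+g_0+\sum_{k<l\le L}g_l\Big)w(z).
\]
The terms $Y^2$ and $Y^3$ vanish for $k=0$. For $k\ge1$, (3.12) gives
\[
2^{-kd}\sum_{z\in Q_k(y)}\|Y_z^2\Psi\|^2\le Cg_0^2\,2^{-kd}\sum_{z\in Q_k(y)}w(z)^2\|\Phi_{\le k}(z)\Psi\|^2\le Cg_0^2\,w(y)^2\|\Psi\|^2 .
\]
We apply Lemma 2.1 to the function $z\mapsto\delta S_z\Psi$ restricted to $Q_{k+1}(y)$, and we obtain
\[
2^{-kd}\sum_{z\in Q_k(y)}\|Y_z^3\Psi\|^2\le C2^{-kd}\sum_{z\in Q_{k+1}(y)}\|\delta S_z\Psi\|^2\le Cg_0^2\,w(y)^2\|\Psi\|^2 .
\]
Since $\|\delta_0S_z\|\le Cw(z)$, it follows from (4.1) and (1.5) that
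\[
g_k(t)\le C+C\int_0^t\Big(1+g_0(s)+\sum_{k<l\le L}g_l(s)\Big)ds .
\tag{4.7}
\]
Let $\nu=2L/\log L$, $\lambda=1+\nu^{-1}$ and $g=1+\max_k\lambda^kg_k$. Then
\[
\lambda^L\le e^{L/\nu}=L^{1/2}\le\nu,\qquad\lambda^k\sum_{l>k}g_l\le g\sum_{i\ge1}\lambda^{-i}=\nu g .
\]
Multiplying (4.7) by $\lambda^k$, we find $g(t)\le C\nu+C\nu\int_0^tg(s)\,ds$. Hence $g_0(t)\le C\nu e^{C\nu t}$, which implies (4.6). \qed

Under (H3) the weights of Section 3 improve the rate.

\head{Proposition 4.2.} {\it Assume (H1), (H2) and (H3). Then for all $L\ge1$, $y\in\Lambda$ and $0\le t\le T$}
\[
\|\delta_tS_y\|\le C\exp\big(C(1+t)L^{1/2}\big)\,w(y).
\tag{4.8}
\]

\head{Proof.} Let $G=G(t)$ be the smallest number $G\ge1$ such that
\[
\|\delta_tS_y\Psi\|\le G\,w(y)\,\|\Psi\|_{0,y,\tau},
\tag{4.9}
\]
\[
\sum_{k<l\le L}\|\delta_tM_l(y)\Psi\|\le\mu\,G\,w(y)\,\|\Psi\|_{k,y,\tau}
\tag{4.10}
\]
for all $y\in\Lambda$, $0\le k\le L$, $\tau\in[0,\infty)^L$ and $\Psi\in\HH$. The function $G$ is bounded on $[0,T]$ because $\Lambda$ is finite and $W_k\ge1$. It is measurable, being a supremum of continuous functions. We shall derive an integral inequality for it.

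\medskip\noindent{\it Step 1. The fields.} Let $1\le k\le L$. By (3.13), (1.5) and the Schwarz inequality,
\[
2^{-kd}\sum_{z\in Q_{k+1}(y)}w(z)\,\|\Theta(z)\Psi\|_{0,z,\tau^{(k)}}\le Cw(y)\,\|\Psi\|_{k,y,\tau}.
\tag{4.11}
\]
We use (4.9) at each site $z$ with the thresholds $\tau^{(k)}$, and then (4.11) with $\Theta=1$. This gives
\[
D_k(y,\Psi)\le CG\,w(y)\,\|\Psi\|_{k,y,\tau}.
\tag{4.12}
\]
We combine (4.10) and (4.12) with (4.3)--(4.5), and we recall that the norms decrease with $k$. For $0\le k\le L$ and $z\in Q_k(y)$ we obtain
\begin{align}
\|\delta\Phi_{>k}(y)\Psi\|&\le C\mu\,G\,w(y)\,\|\Psi\|_{k,y,\tau},\tag{4.13}\\
\|\delta\Phi'(y)\Psi\|&\le CG\,w(y)\,\|\Psi\|_{0,y,\tau},\tag{4.14}\\
\big\|\delta\big(\Phi_{>k}(z)-\Phi_{>k}(y)\big)\Psi\big\|&\le CG\,w(y)\,\|\Psi\|_{k,y,\tau}.\tag{4.15}
\end{align}

\medskip\noindent{\it Step 2. The equation for $\delta S_y$.} By (2.3), the inequality (4.1) applies to $X=S_y$ with
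\[
Y=\delta\big(\Phi(y)+\Phi'(y)\big)\times S_y .
\tag{4.16}
\]
We apply (4.13) with $k=0$ and (4.14) to the vectors $S_y^\gamma\Psi$, and we use (3.6). The result is
\[
\|Y\Psi\|\le C\mu\,G\,w(y)\,\|\Psi\|_{0,y,\tau}.
\tag{4.17}
\]

\medskip\noindent{\it Step 3. The equation for $\delta M_l(y)$.} Let $1\le l\le L$. By (2.4), the inequality (4.1) applies to $X=M_l(y)$ with $Y=Y_l=Y_l^1+\dots+Y_l^4$, where
\begin{align*}
Y_l^1&=\delta\Phi_{>l}(y)\times M_l(y),\\
Y_l^2&=\sum_zK_l(y-z)\otimes\big(\Phi_{\le l}(z)\times\delta S_z\big),\\
Y_l^3&=\sum_zK_l(y-z)\otimes\big(\delta\Phi_{\le l}(z)\times S_z\big),\\
Y_l^4&=\sum_zK_l(y-z)\otimes\big(R_l(y,z)\times\delta S_z+\delta R_l(y,z)\times S_z\big).
\end{align*}
The sums run over $Q_l(y)\cap\Lambda$.

For the first term we apply (4.13) to the vectors $M_l^{j\gamma}(y)\Psi$, and we sum over $l$ by means of (3.11):
\[
\sum_{k<l\le L}\|Y_l^1\Psi\|\le C\mu\,G\,w(y)\sum_{k<l\le L}\sum_{j,\gamma}\|M_l^{j\gamma}(y)\Psi\|_{l,y,\tau}\le C\mu^2G\,w(y)\,\|\Psi\|_{k,y,\tau}.
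\tag{4.18}
\]
We claim that the other three terms satisfy
\[
\|Y_l^i\Psi\|\le CG\,w(y)\,\|\Psi\|_{l,y,\tau},\qquad i=2,3,4 .
\tag{4.19}
\]

The scalar product of a component of $Y_l^2\Psi$ with a unit vector $\Psi'$ is bounded, in view of (4.9), by
\[
CG\,2^{-ld}\sum_{z\in Q_l(y)}w(z)\,\|\Phi_{\le l}(z)\Psi'\|\ \|\Psi\|_{0,z,\tau^{(l)}} .
\]
We apply the Schwarz inequality, then (3.12) to $\Psi'$ and (3.13) with $\Theta=1$ to $\Psi$. This proves (4.19) for $i=2$.

The components of $Y_l^3$ are linear combinations, with bounded coefficients, of the operators
\[
\sum_{z,z'}K_l^j(y-z)\,K_{\le l}^{j'}(z-z')\,\delta S_{z'}^\beta\,S_z^\gamma=C2^{-ld}\sum_{z'\in Q_{l+1}(y)}\delta S_{z'}^\beta\ \Theta(z').
\]
Here $\Theta$ is as in Proposition 3.1, with the minus sign and with $f(z)=C^{-1}2^{ld}K_l^j(y-z)$. We apply (4.9) at $z'$ to the vector $\Theta(z')\Psi$, with the thresholds $\tau^{(l)}$, and then (4.11). This proves (4.19) for $i=3$.

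In $Y_l^4$ the terms $R_l\times\delta S_z$ contribute at most $CD_l(y,\Psi)$ by (2.6). In the remaining terms
\[
\delta R_l(y,z)=\delta\Phi'(z)+\delta\big(\Phi_{>l}(z)-\Phi_{>l}(y)\big).
\]
We use (4.14) at $z$ with the thresholds $\tau^{(l)}$, together with (4.15) and (3.6). These terms then contribute at most
\[
CG\,2^{-ld}\sum_{z\in Q_l(y)}\Big(w(z)\,\|\Psi\|_{0,z,\tau^{(l)}}+w(y)\,\|\Psi\|_{l,y,\tau}\Big).
\]
By (4.11) and (4.12), this proves (4.19) for $i=4$.

There are at most $L=\mu^2$ values of $l$. Hence (4.18) and (4.19) imply
\[
\sum_{k<l\le L}\|Y_l\Psi\|\le C\mu^2G\,w(y)\,\|\Psi\|_{k,y,\tau}.
\tag{4.20}
\]

\medskip\noindent{\it Step 4. Integration in time.} Fix $t\le T$ and $\tau$. Since $B$ acts at the origin, (2.1) gives
\[
\|\delta_0S_y\Psi\|+\sum_l\|\delta_0M_l(y)\Psi\|\le C\jb y^{-d}\|\Psi\|\le Cw(y)\,\|\Psi_t\|_{k,y,\tau}
\]
for every $k$. In the integral in (4.1) we use (4.17) and (4.20) at time $s$, with the vector $\Psi_s$ and the thresholds $\tau+c_0(t-s)$. We then apply (3.10). Since $\Psi_t$ ranges over all of $\HH$, we conclude that
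\[
G(t)\le C+C\mu\int_0^te^{C\mu(t-s)}\,G(s)\,ds .
\]
The Gronwall inequality yields $G(t)\le Ce^{C\mu t}$. Finally we choose $\tau_l=c_1$ for all $l$. Then $W_0(y,\tau)$ is the constant $e^{c_1\mu}$, and (4.9) becomes (4.8). \qed

It remains to choose $L$ as a function of $y$ and to eliminate $\Gamma$. This gives the main result.

\head{Proposition 4.3.} {\it Let $\Lambda\subset\Z^d$ be finite and let $H(t)$ be given by (1.1). Let $A$ and $B$ act on disjoint subsets $\Lambda_A$ and $\Lambda_B$ of $\Lambda$, and let $t\in\R$.

1) Assume (H1), (H2) and (H3), and let $0<b<d$. Then
\[
\|[A(t),B]\|\le C\,|t|\,e^{Ct^2}\,\|A\|\,\|B\|\sum_{x\in\Lambda_A}\sum_{y\in\Lambda_B}|x-y|^{-b}.
\tag{4.21}
\]

2) Assume only (H1) and (H2), and let $0<b<d/2$. Then
\[
\|[A(t),B]\|\le C\,|t|\,\exp\big(e^{C(1+|t|)}\big)\,\|A\|\,\|B\|\sum_{x\in\Lambda_A}\sum_{y\in\Lambda_B}|x-y|^{-b}.
\tag{4.22}
\]

The constants depend only on $d$, $q$, $N$ and $b$.}

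\head{Proof.} The assumptions are invariant under translations and under the replacement of $H(t)$ by $-H(-t)$. We may therefore take $t\ge0$ and begin with $B$ at the origin as above. Choose $a\in(b,d)$ in case 1 and $a\in(b,d/2)$ in case 2, and let $\epsilon=\min(b/4,(a-b)/2)$. By Propositions 4.2 and 4.1,
\[
\|\delta_tS_y\|\le2^{\epsilon L}\big(\jb y^{-a}+2^{-bL}\,\Gamma\big)
\tag{4.23}
\]
for $0\le t\le T$ and for all integers $L\ge L_0$, where
\[
L_0=C(1+T)^2\quad\mbox{in case 1},\qquad L_0=e^{C(1+T)}\quad\mbox{in case 2}.
\]
We may assume that $L_0\ge4/b$. For given $y$, let $L$ be the smallest integer not less than $L_0+2\log_2\jb y$. Then
\[
2^{\epsilon L}\le2^{\epsilon(L_0+1)}\jb y^{a-b},\qquad\jb y^b\,2^{(\epsilon-b)L}\le2^{-bL/4}\le1/2 .
\]
Thus (4.23) gives $\jb y^b\|\delta_tS_y\|\le2^{\epsilon(L_0+1)}+\Gamma/2$. The number $\Gamma$ is finite and does not depend on $L$. Taking the supremum over $y$ and $t$, we obtain
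\[
\Gamma\le2^{1+\epsilon(L_0+1)} .
\tag{4.24}
\]

To gain the factor $t$, we use (4.24) with an admissible exponent $b'>b$, and we call $\Gamma'$ the corresponding supremum. For $y\ne0$ we have $\delta_0S_y=0$. By (4.1), (4.16), (4.3) and (1.5),
\[
\|\delta_TS_y\|\le CT\,\Gamma'\sum_{k\ge1}(2^k+|y|)^{-b'}\le CT\,\Gamma'\,|y|^{-b}.
\]
Every operator at $y$ is a linear combination of $1$ and of the $S_y^\alpha$. This proves (4.21) and (4.22) for one-site operators.

Let now $\mathcal P_z$ be the average of the conjugations by the unitaries $u_z$ acting at $z$. The $\mathcal P_z$ are commuting contractions, and for any operator $O$
\[
\|O-\mathcal P_zO\|\le\sup_{u_z}\|[O,u_z]\| .
\tag{4.25}
\]
The operator $\big(\prod_{y\in\Lambda_B}\mathcal P_y\big)O$ commutes with $B$. Hence
\[
\|[O,B]\|\le2\|B\|\sum_{y\in\Lambda_B}\sup_{u_y}\|[O,u_y]\| .
\]
We apply this to $O=A(t)$. We then apply the same inequality to $O=U(t)u_yU(t)^*$, with $A$ in the role of $B$. The general case is thereby reduced to the one-site case. \qed

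\head{Remark 4.1.} Suppose that two one-site operators of norm one at distance $r$ satisfy $\|[A(t),B]\|\ge\sigma$, where $\sigma>0$ is fixed. Such an inequality is necessary for sending a signal or a state from one site to the other, whatever the initial state of the remaining spins. For $r$ large, Proposition 4.3 gives $|t|\ge c(\log r)^{1/2}$ under (H3), and $|t|\ge c\log\log r$ in general. Furthermore, a layer of arbitrary one-site unitaries can be produced in bounded time under (H3), with $J$ and $I$ switched off. An evolution of duration $t$ which satisfies (H3) between $m$ such instantaneous layers therefore needs $t+m\ge c(\log r)^{1/2}$.

\section{The decay of correlations}

In this section we derive two consequences of (4.21). For summable interactions, statements of the first type are due to Bravyi, Hastings and Verstraete \cite{BHV} and to Nachtergaele, Ogata and Sims \cite{NOS}. The argument for the second one is that of Hastings and Koma \cite{HK}. For a state $\omega$ we write $\omega(A;B)=\omega(AB)-\omega(A)\omega(B)$.

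\head{Proposition 5.1.} {\it Assume (H1), (H2) and (H3). Let $A$ and $B$ have norm one and act at sites $x$ and $y$ at distance $r\ge1$.

1) If $\omega$ is a product state, then for $0<b<d$ and all $t$
\[
|\omega(A(t);B(t))|\le Ce^{Ct^2}r^{-b}.
\tag{5.1}
\]

2) Let $H$ be independent of time, with a nondegenerate ground state $\omega$ and a spectral gap at least $\Delta$, where $0<\Delta\le1$. Then}
\[
|\omega(A;B)|\le C\exp\big(-c\,\Delta\,(\log r)^{1/2}\big).
\tag{5.2}
\]

\head{Proof.} 1) Let $\mathcal E_z$ be the partial expectation at $z$ defined by $\omega$. It is a contraction and $\mathcal E_z\mathcal P_z=\mathcal P_z$, so that $\|O-\mathcal E_zO\|\le2\|O-\mathcal P_zO\|$. Enumerate $\Lambda$ as $z_1,z_2,\dots$ and let
\[
\mathcal D_i=\mathcal E_{z_1}\cdots\mathcal E_{z_{i-1}}(1-\mathcal E_{z_i}).
\]
Then $O-\omega(O)=\sum_i\mathcal D_iO$. For $i<j$ the operator $\mathcal D_jO'$ acts trivially at $z_i$, whereas $\mathcal E_{z_i}\mathcal D_iO=0$. The products of these two operators, in either order, thus have zero expectation, and
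\[
\omega(O;O')=\sum_i\omega\big((\mathcal D_iO)(\mathcal D_iO')\big).
\]
We use (4.25) and (4.21) with the exponent $b'=(b+d)/2$, which lies between $d/2$ and $d$. This gives
\[
|\omega(A(t);B(t))|\le Ce^{Ct^2}\sum_z\jb{x-z}^{-b'}\jb{y-z}^{-b'}\le Ce^{Ct^2}r^{d-2b'},
\]
which is (5.1).

2) By the spectral theorem
\[
h(t):=\omega([A(t),B])=\int e^{-iEt}\,d\nu(E),
\]
where $\nu$ is a complex measure of total variation at most $2$, supported in $|E|\ge\Delta$. Since $AB=BA$, we have $\int{\rm sgn}(E)\,d\nu=2\,\omega(A;B)$. For $\beta>0$ the function
\[
\frac2\pi\int_0^\infty e^{-\beta t^2}\sin(Et)\,\frac{dt}t={\rm erf}\Big(\frac E{2\sqrt\beta}\Big)
\]
differs from ${\rm sgn}(E)$ by at most $e^{-E^2/4\beta}$. Therefore
\[
|\omega(A;B)|\le e^{-\Delta^2/4\beta}+C\int_0^\infty e^{-\beta t^2}\big(|h(t)|+|h(-t)|\big)\frac{dt}t .
\]
Let $T>0$ and $\beta=\Delta/2T$. We use (4.21) with $b=d/2$ for $t\le T$, and $|h|\le2$ for $t>T$. If $\Delta T\ge1$, we find
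\[
|\omega(A;B)|\le Ce^{-\Delta T/2}+CTe^{CT^2}r^{-d/2},
\]
and this inequality is trivial if $\Delta T<1$. We choose $T=c(\log r)^{1/2}$, with $c$ so small that the last term is at most $Cr^{-d/4}$. This proves (5.2). \qed

In particular, by (5.1), a dipolar system satisfying (H3) needs a time at least $c(\log r)^{1/2}$ to turn a product state into a Greenberger--Horne--Zeilinger state of large diameter $r$.

\end{document}
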